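\documentclass[aip,cha,amsmath,amssymb,reprint]{revtex4-2}
\usepackage{bm}
\newcommand{\Dm}{\mathsf{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ac}{\alpha_\mathrm{c}}
\newcommand{\bc}{\beta_\mathrm{c}}
\newcommand{\gc}{\gamma_\mathrm{c}}
\newcommand{\ad}{\alpha_\mathrm{d}}
\newcommand{\bd}{\beta_\mathrm{d}}
\newcommand{\gd}{\gamma_\mathrm{d}}

\begin{document}

\title{Filament inertia and the axis-switching period of scroll rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elliptic scroll rings in excitable media periodically exchange their axes. In recent simulations of
the Barkley model, this oscillation was about 1.45 times slower than the kinematic filament law
predicts, and only a factor of about 1.25 could be explained. We derive the period from the
reaction--diffusion equations, for general kinetics and to second order in the ring speed $v$, by
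expanding the curvature in powers of the velocity rather than the reverse. The resulting law contains
a complex mass $M$ and remains regular at the meander resonance, where tension and rigidity diverge.
On a ring of stationary size, the mass adds $(2m^2-1)v^2\re M$ to the squared slowdown of the
$m$-fold mode, whereas twist adds a term that is bounded in $m$. At the resonance, the elliptic mode
of a large ring is slowed by at least $\sqrt3$, and its period grows with the power $4/3$ of the
radius. Calibrated only on published data for circular rings and straight filaments, the law gives
slowdowns of 1.26, 1.44, and 1.57 for three ring sizes. The measured values are about 1.3,
1.41--1.49, and 1.48. The damping and the amplitude ratio of the smallest rings are not reproduced.
\end{abstract}

\maketitle

\begin{quotation}
A scroll wave is a vortex of chemical or electrical activity that turns around a line, its filament.
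The standard theory assumes that each piece of this line instantly adopts the velocity set by its
curvature. A moving scroll is slightly deformed, however, and the deformation must be rebuilt
whenever the velocity changes. The filament therefore behaves as if it had a mass. This mass does not
affect a steadily traveling circle, but it does affect a vibrating ring. We calculate this effect and
find that it is of the right size to explain why simulated elliptic rings vibrate too slowly.
\end{quotation}

\section{Introduction}

Three-dimensional excitable media support scroll waves, whose filaments can close into
rings.\cite{Winfree1973} To lowest order, a filament of curvature $K$ moves with the
velocity\cite{Keener1988,Biktashev1994}
\begin{equation}
 \bm V=\alpha K\bm N+\beta K\bm B ,
 \label{eq:kin}
\end{equation}
where $\bm N$ and $\bm B$ are the normal and binormal, $\alpha$ is the tension, and $\beta$ is the
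drift coefficient. For $\alpha=0$, the $m$-fold deformation of a ring of radius $R$ oscillates with
the frequency $|\beta|m\sqrt{m^2-1}/R^2$, as it does on a fluid vortex ring.\cite{Thomson1883}

Steinbock recently found this oscillation in simulations of three excitable
models.\cite{Steinbock2026} We denote by $S_m$ the frequency predicted by Eq.~(\ref{eq:kin}), with
the coefficients of circular rings of the same size, divided by the true frequency. In the Barkley
model,\cite{Barkley1991} he measured $S_2\approx1.45$. The curvature dependence of $\beta$ explained
a factor of about 1.25. He traced the rest to a wavenumber-dependent response to out-of-plane
bending, left its origin open, and asked how much of it a local theory based on response functions
could explain.

The most complete theory of this kind is the gradient expansion of Dierckx, Verschelde, and
co-workers, which adds rigidity, cubic curvature terms, and twist to
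Eq.~(\ref{eq:kin}).\cite{Dierckx2012,Dierckx2013} It does not describe the data, because the required
rigidity varies about sevenfold with the wavenumber.\cite{Steinbock2026} Work on meander suggests a
reason. Barkley identified a resonance at which the meander and rotation frequencies of a spiral
coincide.\cite{Barkley1994} Henry showed that the drift of a spiral in an electric field, which mimics
curvature, becomes large and strongly nonlinear near this resonance, even if meander is
damped.\cite{Henry2004} Aranson and Mitkov proposed a Landau equation for the filament velocity at
the meander threshold,\cite{Aranson1998} following work on the Ginzburg--Landau
equation.\cite{Aranson1997} The idea of an acceleration term is due to these authors. The models of
Refs.~\onlinecite{Henry2004} and \onlinecite{Aranson1998} are phenomenological, and they were applied
to planar spirals and nearly straight filaments.

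Here, we derive an inertial law for closed and twisted filaments from the reaction--diffusion
equations. The derivation holds both far from meander and at the resonance. We then obtain the shape
modes of rings, the complete first correction to the period of weakly damped rings of stationary
size, and a universal slowdown at the resonance. Finally, we test the law against Steinbock's data.
Like the derivations of Eq.~(\ref{eq:kin}) cited above, ours is a formal asymptotic expansion, and we
do not prove its convergence.

\section{Model and expansion}
\label{sec:law}

We consider the system
\begin{equation}
 \partial_t\bm u=\Dm\nabla^2\bm u+\bm f(\bm u)
 \label{eq:rd}
\end{equation}
with smooth kinetics and a planar spiral $\bm u_0(x_1,x_2)$ that rotates rigidly with the frequency
$\omega_0$. Let $\vartheta$ be the polar angle in this plane, $\partial=(\partial_1-i\partial_2)/2$,
and
\begin{equation}
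 \mathcal L_j=\Dm\nabla_\perp^2+\omega_0\partial_\vartheta+\bm f'(\bm u_0)+ij\omega_0
\end{equation}
for integers $j$. Differentiating the equation of the spiral gives
$\mathcal L_0\,\partial_\vartheta\bm u_0=0$ and $\mathcal L_1\,\partial\bm u_0=0$.

We make the usual assumptions of response function
theory.\cite{Biktashev1994,Henry2002,Biktasheva2009} Distant parts of the filament do not interact,
and $\mathcal L_j$ is invertible for $|j|\ge2$. For $j=0$ and 1, the modes above span the kernels, and
$\mathcal L_j\bm a=\bm F$ is solvable if and only if $\langle\bm F\rangle_j=0$. The bracket denotes
the overlap with a localized response function. We further assume that the brackets can be normalized
by
\begin{equation}
 \langle\partial_\vartheta\bm u_0\rangle_0=1,\qquad \langle\Dm\,\partial\bm u_0\rangle_1=1 .
 \label{eq:norm}
\end{equation}
The customary choice is $\langle\partial\bm u_0\rangle_1=1$. This choice is impossible at the
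resonance, where a neutral meander mode forms a Jordan block with the translation mode. There,
$\partial\bm u_0$ lies in the range of $\mathcal L_1$, and its bracket vanishes.
Equation~(\ref{eq:norm}) then requires only that curvature drives the meander mode, as it does in the
Barkley model.\cite{Henry2004}

\subsection{Coordinates attached to the filament}

Let the filament $\bm X$ have the arc length $s$, tangent $\bm T$, curvature vector
$\bm\kappa=K\bm N$, and normal velocity $\bm V$. We write $D_s$ and $D_t$ for derivatives projected
onto the normal plane. A normal frame $\bm e_1$, $\bm e_2=\bm T\times\bm e_1$ turns with the spiral,
so that $D_t\bm e_1=\Omega\bm e_2$ and $D_s\bm e_1=w\bm e_2$ define the local frequency $\Omega$ and
the twist $w$.

For a point $\bm r=\bm X+\bm x$ with $\bm x=x_1\bm e_1+x_2\bm e_2$, we have
\begin{align*}
 \partial_s\bm r&=h\,\bm T+w\,\bm T\times\bm x,\qquad h=1-\bm\kappa\cdot\bm x,\\
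 \partial_t\bm r&=\bm V+\Omega\,\bm T\times\bm x-(\bm x\cdot D_s\bm V)\,\bm T .
\end{align*}
Hence $\bm T\cdot\nabla=h^{-1}\mathcal S$ with $\mathcal S=\partial_s-w\partial_\vartheta$, and
Eq.~(\ref{eq:rd}) takes the exact form
\begin{align}
 \partial_t\bm u={}&\Dm\nabla_\perp^2\bm u+\bm f(\bm u)+\Omega\,\partial_\vartheta\bm u
 +\bm V\cdot\nabla_\perp\bm u\nonumber\\
 &-h^{-1}\Dm\,\bm\kappa\cdot\nabla_\perp\bm u+\Dm(h^{-1}\mathcal S)^2\bm u\nonumber\\
 &-h^{-1}(\bm x\cdot D_s\bm V)\,\mathcal S\bm u .
 \label{eq:tube}
\end{align}

We represent normal vectors by complex numbers such as $V=V_1+iV_2$, so that $i$ acts as
$\bm T\times$ and $\bm V\cdot\nabla_\perp=V\partial+\mathrm{c.c.}$ Because the frame turns,
\begin{equation}
 \partial_tV=D_tV-i\Omega V,\qquad \partial_sV=D_sV-iwV .
 \label{eq:cov}
\end{equation}

\subsection{Curvature as a function of velocity}

We count $V$, $w$, and $D_s$ as first order in a small parameter $\varepsilon$, and $D_t$ as second
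order. We then ask which curvature is needed to sustain a given motion and expand
\begin{align*}
 \bm u&=\bm u_0+\bm u_1+\bm u_2+\dots,\\
 \kappa&=ZV+\kappa_3+\dots,\qquad \Omega=\omega_0+\Omega_2+\dots
\end{align*}
Each term is a sum of monomials in $V$, $\bar V$, $w$, and their derivatives. We call the number of
factors $V$ minus the number of factors $\bar V$ the charge $j$ of a monomial. By
Eq.~(\ref{eq:cov}), $\partial_t$ acts on it as $-ij\omega_0$ to leading order, so that its coefficient
obeys an equation with the operator $\mathcal L_j$.

Below, $\mathcal L$ acts as $\mathcal L_j$ on the terms of charge $j$, and $\langle\cdot\rangle_j$
selects these terms. We fix the phase and position of the filament by
$\langle\bm u_n\rangle_0=\langle\Dm\bm u_n\rangle_1=0$ for $n\ge1$. Arc length derivatives, including
$w$, enter Eq.~(\ref{eq:tube}) in pairs. Order and charge therefore have the same parity, which is
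why $\kappa$ contains only odd orders and $\Omega$ only even ones.

At first order, $\bm u_1=V\bm p+\mathrm{c.c.}$, where
\begin{equation}
 \mathcal L_1\bm p=-(1-Z\Dm)\,\partial\bm u_0,\qquad Z=\langle\partial\bm u_0\rangle_1 .
 \label{eq:first}
\end{equation}
The second equation is the solvability condition of the first. The function $\bm p$ is the
deformation of the spiral per unit velocity.

For the next orders, let $\bm\kappa_1$ be the vector $ZV$, and define
$\xi=\bm\kappa_1\cdot\bm x$, $\mathcal C=\Dm\,\bm\kappa_1\cdot\nabla_\perp$,
$\mathcal A=\bm V\cdot\nabla_\perp-\mathcal C$, and $J=\partial_\vartheta+i$. The second order of
Eq.~(\ref{eq:tube}) is $-\mathcal L\bm u_2=\Omega_2\partial_\vartheta\bm u_0+\bm F_2$ with
\begin{align}
 \bm F_2={}&\tfrac12\bm f''[\bm u_1,\bm u_1]+\mathcal A\bm u_1-\xi\,\mathcal C\bm u_0\nonumber\\
 &+\Dm\,(w^2\partial_\vartheta^2-w_s\partial_\vartheta)\bm u_0 ,
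\end{align}
where $w_s=\partial_sw$. The terms of charge $\pm2$ impose no condition. Those of charge 0 require
$\Omega_2=-\langle\bm F_2\rangle_0$, which defines three real constants through
\begin{equation}
 \Omega=\omega_0+q|V|^2+a_0w^2+d_0w_s+O(\varepsilon^4).
 \label{eq:phase}
\end{equation}

At third order, we use $\mathcal S(V\bm p)=D_sV\,\bm p-wVJ\bm p$ and obtain
\begin{align}
 -\mathcal L\bm u_3=\bm F_3+\bigl[&D_s^2V\,\Dm\bm p-D_tV\,\bm p\nonumber\\
 &-\kappa_3\,\Dm\,\partial\bm u_0+\mathrm{c.c.}\bigr],
 \label{eq:third}
\end{align}
where
\begin{align}
 \bm F_3={}&\bm f''[\bm u_1,\bm u_2]+\tfrac16\bm f'''[\bm u_1,\bm u_1,\bm u_1]
 +\mathcal A\bm u_2\nonumber\\
 &-\xi\,\mathcal C\bm u_1-\xi^2\mathcal C\bm u_0
 +\Dm(\xi\mathcal S^2+\mathcal S\xi\mathcal S)\bm u_0\nonumber\\
 &-(\bm x\cdot D_s\bm V)\,\mathcal S\bm u_0+\bigl[\Omega_2VJ\bm p+w^2V\Dm J^2\bm p\nonumber\\
 &-(2wD_sV+w_sV)\,\Dm J\bm p+\mathrm{c.c.}\bigr].
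\end{align}
Only four monomials of charge 1 occur in $\bm F_3$. Their overlaps define the complex constants in
\begin{equation}
 \langle\bm F_3\rangle_1=N|V|^2V+B_1w_sV+B_2wD_sV+B_3w^2V .
 \label{eq:NB}
\end{equation}
Since $\langle\Dm\bm p\rangle_1=0$, the solvability condition of Eq.~(\ref{eq:third}) yields the
filament law
\begin{align}
 \kappa={}&M\,D_tV+(Z+N|V|^2)V\nonumber\\
 &+B_1w_sV+B_2wD_sV+B_3w^2V+O(\varepsilon^5)
 \label{eq:law}
\end{align}
with the mass
\begin{equation}
 M=M_1+iM_2=-\langle(1-Z\Dm)\,\bm p\rangle_1 .
 \label{eq:M}
\end{equation}

Every higher order is solved in the same way. The correction to $\kappa$ always multiplies
$\Dm\,\partial\bm u_0$, whose bracket is 1, so that no step divides by $Z$. All coefficients,
including those of the remainder, hence stay finite at the resonance $Z=0$.

The mass does not depend on how the filament position is defined. Another definition adds a multiple
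of $\partial\bm u_0$ to $\bm p$, which leaves Eq.~(\ref{eq:M}) unchanged. The term
$\langle\Dm\bm p\rangle_1D_s^2V$ that then appears is removed by the geometric identity
$D_t\kappa=D_s^2V+(\bm\kappa\cdot\bm V)\kappa$, which restores Eqs.~(\ref{eq:law}) and (\ref{eq:M})
with shifted $N$ and $B_i$. For equal diffusion coefficients, $Z\Dm=1$ and $M=0$.

\section{Analytical results}

\subsection{Straight filaments and circular rings}

For $Z\ne0$, solving Eq.~(\ref{eq:law}) for $V$ by iteration recovers Eq.~(\ref{eq:kin}) with
$\gamma=\alpha+i\beta=1/Z$, followed by a gradient expansion like that of
Ref.~\onlinecite{Dierckx2013}. This iteration is the step that fails for small $Z$. Bending waves of
wavenumber $k$ on a straight filament have exponents $\lambda$ that obey
\begin{equation}
 M\lambda^2+Z\lambda+k^2=0 ,
 \label{eq:straight}
\end{equation}
which has the form proposed by Aranson and Mitkov.\cite{Aranson1998} The expansion
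$\lambda=-\gamma k^2-\gamma^3Mk^4-\dots$ identifies the rigidity as $e_1+ie_2=\gamma^3M$, but it
converges only up to the branch point
\begin{equation}
 k_\ast=|Z|/(2\sqrt{|M|}).
 \label{eq:kstar}
\end{equation}
Equation~(\ref{eq:straight}) remains valid beyond $k_\ast$, as long as $k$ and $\lambda$ are small
on the scales of the spiral.

On a circular ring, $\kappa=K=1/R$, and the velocity $V_0$ has the modulus $v$. After initial
transients, $M\dot V_0$ is of relative order $v^2$, and it vanishes if the radius is stationary.
Without it, $K=(Z+Nv^2+\dots)V_0$. This relation defines the coefficients of circles and their
differential counterparts,
\begin{equation}
 \gc=\ac+i\bc=\frac{V_0}{K},\qquad \gd=\ad+i\bd=\frac{\mathrm dV_0}{\mathrm dK}.
\end{equation}
At cubic order, $\mathrm d\ln K=\mathrm d\ln V_0+2(1-Z\gc)\,\mathrm d\ln v$. The real part of this
equation gives $\mathrm d\ln v$, and hence
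\begin{equation}
 \gd=\gc\,\frac{1+2i\im(Z\gc)}{3-2\re(Z\gc)} .
 \label{eq:gd}
\end{equation}
We express the ring modes through $\gc$ and $\gd$. If these are known exactly, all terms $|V|^{2n}V$
of the law are included.

\subsection{Shape modes}

We add radial and vertical deformations $r$ and $\zeta$ proportional to $\cos m\theta$, where
$m\ge2$ and $\theta$ is the angle around the ring. Let
\[
 W=-r+i\zeta,\qquad P=(m^2-1)K^2,\qquad Q=m^2K^2 .
\]
In cylindrical coordinates and to linear order, the vectors
$\bm n_1=-\bm e_\rho+r_s\bm e_\theta$ and $\bm n_2=\bm e_z-\zeta_s\bm e_\theta$ form a normal frame.
In this frame, $V=V_0+\dot W$ and $\kappa=K+Pr-iQ\zeta$. Moreover,
$\bm n_2\cdot\partial_t\bm n_1=0$ and $\bm n_2\cdot\partial_s\bm n_1=K\zeta_s$.

If the phase of the spiral relative to $\bm n_1$ is perturbed by $\varphi$, the frequency therefore
changes by $\dot\varphi$, and the twist is $w=\psi_s$ with $\psi=\varphi+K\zeta$.
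Equations~(\ref{eq:law}) and (\ref{eq:phase}) become
\begin{align}
 M\ddot W+\mathsf G^{-1}\dot W-B_1V_0Q\psi&=Pr-iQ\zeta,\nonumber\\
 \dot\psi+d_0Q\psi-2q\re(\bar V_0\dot W)&=\mathrm d(K\zeta)/\mathrm dt .
 \label{eq:modes}
\end{align}
Here, $\mathsf G$ is the derivative of the map $\kappa\mapsto\gc(|\kappa|)\kappa$, that is,
$\mathsf G(y_1+iy_2)=\gd y_1+i\gc y_2$ for real $y_1$ and $y_2$. Setting $M=B_1=0$ gives the
curvature-only law of Ref.~\onlinecite{Steinbock2026}.

If we omit twist and freeze the radius, solutions proportional to $e^{\lambda t}$ of the real system
for $(r,\zeta)$ obey
\begin{align}
 &g|M|^2\lambda^4+\bigl[M_1(\ac+\ad)-M_2(\bc+\bd)\bigr]\lambda^3\nonumber\\
 &+\bigl[1+gM_1(P+Q)\bigr]\lambda^2+(\ad P+\ac Q)\lambda+gPQ=0,
 \label{eq:quartic}
\end{align}
where $g=\det\mathsf G=\ac\ad+\bc\bd$. The eigenvectors have
\begin{equation}
 \frac{\zeta}{r}=\frac{gP+\ac\lambda+gM_1\lambda^2}{\bc\lambda-gM_2\lambda^2}.
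 \label{eq:vec}
\end{equation}
The slow pair of roots describes axis switching. Steinbock fits such a pair by
$\dot r=-\alpha_rPr-\beta_\zeta Q\zeta$ and $\dot\zeta=\beta_rPr-\alpha_\zeta Q\zeta$. His
out-of-plane coupling is therefore
\begin{equation}
 \beta_\zeta=-\frac{\im\lambda}{Q\,\im(\zeta/r)} .
 \label{eq:bz}
\end{equation}

\subsection{Oscillation period}

On a ring of stationary radius, we can retain twist, and no freezing is needed. Here $\ac=0$, and we
orient the ring so that $V_0=iv$ with $v=\bc K>0$. We set $\lambda=vK\Lambda$ and define
\[
 \delta=d_0/\bc,\qquad \chi_1+i\chi_2=-iB_1(2q+1/\bc).
\]
The second of Eqs.~(\ref{eq:modes}) gives
$\psi=v(2q+1/\bc)\Lambda\zeta/(\Lambda+\delta m^2)$. The two components of the first are then
\begin{align}
 (m^2-1+M_1v^2\Lambda^2)\,r&=\Lambda(h_1-M_2v^2\Lambda)\,\zeta,\nonumber\\
 (m^2+h_2\Lambda+M_1v^2\Lambda^2)\,\zeta&=-\Lambda(1-M_2v^2\Lambda)\,r,
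 \label{eq:stat}
\end{align}
where
\[
 h_1=\frac{\bc}{\bd}+\frac{\chi_1v^2m^2}{\Lambda+\delta m^2},\qquad
 h_2=\frac{\ad}{\bd}+\frac{\chi_2v^2m^2}{\Lambda+\delta m^2}.
\]

Let $m$ be fixed, and let $\bc/\bd$ be positive and of order one. For $v=\ad=0$,
Eqs.~(\ref{eq:stat}) have the simple roots $\pm i\Lambda_0$ with
$\Lambda_0^2=m^2(m^2-1)\bd/\bc$. To first order in $v^2$ and $\ad/\bd$, their determinant, divided by
$\Lambda^2$, gives
\begin{align*}
 -\frac{m^2(m^2-1)}{\Lambda^2}={}&h_1+\frac{(m^2-1)h_2}{\Lambda}+(2m^2-1)M_1v^2\\
 &-(1+\bc/\bd)M_2v^2\Lambda .
\end{align*}
To this order, the real part of the left side is $S_m^2$, and we may insert $\Lambda=i\Lambda_0$ on
the right. We arrive at our main result,
\begin{equation}
 S_m^2=\frac{\bc}{\bd}+\bigl[(2m^2-1)M_1+\tau_m\bigr]v^2
 +O\Bigl(v^4+\frac{\ad^2}{\bd^2}\Bigr),
 \label{eq:main}
\end{equation}
with the twist contribution
\begin{equation}
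 \tau_m=\frac{\delta\chi_1m^2-\chi_2(m^2-1)}{\delta^2m^2+(m^2-1)\bd/\bc}.
 \label{eq:tau}
\end{equation}
The time between axis switches is $\pi RS_2/(2\sqrt3\,v)$. The error estimate is uniform as $Z\to0$.
Away from the resonance, Eq.~(\ref{eq:gd}) gives $\ad=O(v^2)$, and the entire error is $O(v^4)$.

The first term of Eq.~(\ref{eq:main}) is Steinbock's. The twist term depends on $m$ only through the
ratio $(m^2-1)/m^2$, which lies between $3/4$ and 1. The inertial term, in contrast, has the
coefficients 7, 17, and 31 for $m=2$, 3, and 4. At this order, only inertia produces a slowdown that
keeps growing with the wavenumber.

Inertia also shows why a fitted rigidity need not be constant. For real $M$, $\ad=0$, and no twist,
Eqs.~(\ref{eq:stat}) give, without any expansion,
\begin{equation}
 \beta_\zeta=\bc\Bigl(1-\frac{M\omega_m^2}{Q}\Bigr),\qquad
 \beta_r=\bd\Bigl(1-\frac{M\omega_m^2}{P}\Bigr),
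 \label{eq:couplings}
\end{equation}
where $\omega_m^2=PQ\beta_r\beta_\zeta$. The apparent rigidity
$e_\mathrm{app}=(\bc-\beta_\zeta)/P$ then equals $M\bc\beta_r\beta_\zeta$. It falls together with the
couplings as the wavenumber increases.

\subsection{Rings at the resonance}

The cubic term of the circle law overtakes the linear one for radii below about
\begin{equation}
 R_\times=\sqrt{|N|/|Z|^3},
\end{equation}
which diverges at the resonance. A radius much larger than the spiral core is therefore not
sufficient for Eq.~(\ref{eq:kin}) to hold.

For $Z=0$ and $N\ne0$, we have $V_0=|N|^{2/3}K^{1/3}/N$. The linearization of
$M\dot V=K-N|V|^2V$ at this velocity has the trace $-4v^2\re(N/M)$ and the determinant
$3v^4|N/M|^2$, so that the velocity is stable if $\re(N/M)>0$. Inertia and twist are again of
relative order $v^2$ and disappear as $R\to\infty$, but $\gd=\gc/3$ persists. The elliptic mode obeys
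\begin{equation}
 R^2\dot r=-\ac r-4\bc\zeta,\qquad R^2\dot\zeta=\bc r-4\ac\zeta .
\end{equation}
Because $\ac/\bc$ is constant, this system is autonomous in the time $\int\bc\,\mathrm dt/R^2$. Its
phase advances at the rate $\sqrt{16\bc^2-9\ac^2}/(2R^2)$. Equation~(\ref{eq:kin}), for which
$\gd=\gc$, predicts $\sqrt{48\bc^2-\ac^2}/(2R^2)$. Hence, for either sign of the tension,
\begin{equation}
 \lim_{R\to\infty}S_2=\sqrt{\frac{48\bc^2-\ac^2}{16\bc^2-9\ac^2}}\;\ge\;\sqrt3 .
 \label{eq:sqrt3}
\end{equation}

The mode oscillates only if $|\bc/\ac|>3/4$, compared with 0.14 for Eq.~(\ref{eq:kin}). Since
$\bc\propto R^{2/3}$, the period scales as $R^{4/3}$ instead of $R^2$. Without tension, the ring
advances by $\pi R/2$ per switch instead of $0.91R$. These numbers do not depend on the kinetics.
Note that they describe the elliptic mode and do not imply a stable ring. At $Z=0$,
Eq.~(\ref{eq:straight}) predicts growing short waves unless $M$ is real and positive, and these waves
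can mask the slow oscillation of very large rings.

\section{Comparison with the Barkley model}

We now evaluate our formulas with numbers quoted in Ref.~\onlinecite{Steinbock2026} for $a=1.1$,
$b=0.17$, and $\epsilon=0.02$. We have performed no simulations and have not computed the overlap
integrals. The twist couplings are unknown, and we set them to zero.

Circular rings have $\gc=0.63+2.9i$ at $K=0.04$ and $\gc=-0.12+1.6i$ at $K=0.29$. With
$1/\gc=Z+NK^2|\gc|^2$, these values give
\begin{equation}
 Z=0.080-0.309i,\qquad N=-0.584-1.444i .
\end{equation}
Straight filaments have $|\im\lambda|/k^2=2.29$ at $k=0.25$ and 1.04 at $k=0.79$.
Equation~(\ref{eq:straight}) reproduces both frequencies for
\begin{equation}
 M=0.90-0.48i ,
\end{equation}
with the roots $-0.003-0.143i$ and $0.098-0.649i$. Six measurements thus fix the six real
coefficients, and none of them involves a deformed ring. The coefficients are effective values,
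because the larger $K$ and $k$ are not very small. The rounding of the value 2.9 alone makes $M$
uncertain by about 0.08.

Several observations follow at once. The tension of circles vanishes at $K=0.19$, against the
measured 0.20. Straight filaments are unstable for $k>0.28$ despite their positive tension. Such an
instability is reported for these parameters,\cite{Steinbock2026} although our calibration used only
frequencies of straight filaments. Moreover, $k_\ast=0.16$ lies below all wavenumbers at which
Steinbock fitted a rigidity, and $R_\times=6.9$ lies within the range of his elliptic rings. The
conventional expansion is therefore not expected to describe his data.

Table~\ref{tab} lists the predictions of Eqs.~(\ref{eq:quartic})--(\ref{eq:bz}). For the larger
rings, the cubic circle law and Eq.~(\ref{eq:gd}) give
\[
\begin{array}{c|cc}
 R&\gc&\gd\\ \hline
 8&0.165+2.313i&-0.293+1.526i\\
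 12&0.357+2.598i&-0.110+1.993i\\
 15&0.456+2.719i&\phantom{-}0.035+2.236i
\end{array}
\]
At the stationary radius $R^\ast$, the measured circle coefficients can be recovered from the ratios
and curvature-only growth rates quoted in Ref.~\onlinecite{Steinbock2026}. They are $\bc=1.79$,
$\bd=0.63\bc$, and $\ad=-0.17$, with $K=0.205$ for $m=2$ and 0.20 for $m=4$. For $m=2$,
Eq.~(\ref{eq:quartic}) reads
\[
 2.10\lambda^4+1.24\lambda^3+1.535\lambda^2-0.0214\lambda+0.0428=0 .
\]
Its slow roots are $0.019\pm0.166i$, so that $S_2=1.57$. The simpler Eq.~(\ref{eq:main}) gives 1.56.
Using the cubic circle law in place of the measured coefficients would give about 1.65.

\begin{table*}
\caption{\label{tab} Ring modes in the Barkley model. The measurements are from
Ref.~\onlinecite{Steinbock2026}. The range 1.41--1.49 refers to strongly elliptic rings with radii of
4.6 to 8.0, the range 10--13 to $k=0.17$--0.28, and the range 0.002--0.005 to the largest rings of the
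mode analysis, whose radii reach about 15.}
\begin{ruledtabular}
\begin{tabular}{llccc}
Quantity&Mode and radius&Curvature only&With inertia&Measured\\ \hline
Slowdown $S_2$&$R=12$&1.15&1.26&about 1.3\\
&$R=8$&1.24&1.44&1.41--1.49\\
&$R^\ast$&1.26&1.57&$1.48\pm0.03$\\
Apparent rigidity&$m=2$, $R=12$ ($k=0.17$)&0&9.9&10--13\\
&$m=4$, $R=15$ ($k=0.27$)&0&9.3&10--13\\
&$m=4$, $R^\ast$ ($k=0.80$)&0&1.3&1.8\\
Growth rate&$m=3$, $R=12$ (15)&$-0.008$ ($-0.010$)&0.004 ($-0.001$)&0.002--0.005\\
&$m=4$, $R=12$ (15)&$-0.014$ ($-0.017$)&0.014 (0.004)&0.002--0.005\\
&$m=2$, $R^\ast$&0.011&0.019&$-0.011$\\
&$m=4$, $R^\ast$&0.05&0.09&$-0.12$\\
Amplitude ratio $|\zeta/r|$&$m=2$, $R^\ast$&0.69&0.68&0.81\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Inertia reduces the error of the period from 12--15\% to 6\% or less. The same mass reproduces the
sevenfold change of the apparent rigidity, with values up to about 30\% too low. On large rings, it
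also replaces the predicted decay of the threefold and fourfold modes by marginal behavior or slow
growth. By comparison, the equivalent rigidity $\gamma^3M\approx-30-10i$ would make
$\beta_r=\bd+4e_2K^2$ negative at $R^\ast$, and the elliptic mode would not oscillate at all.

The last three rows of the table are failures. At $R^\ast$, the calibrated law predicts growth where
the simulations show decay. It also distributes the slowdown over both couplings, whereas the
measured amplitude ratio assigns it mainly to $\beta_\zeta$. These rings travel at about half the
speed of the spiral tip, and their diameter is less than one wavelength. Fifth-order terms and wave
interactions may therefore matter, as may the omitted twist.

The amplitude ratio is, however, a weaker test than the period. Relabeling the filament as
$\bm X+\ell\,\bm T\times\bm V$ leaves $\lambda$ unchanged but replaces $(r,\zeta)$ by
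$(r+\ell\dot\zeta,\zeta-\ell\dot r)$. For an undamped mode in quadrature, the amplitude ratio $A$
becomes $(A+\ell\omega_m)/(1+\ell\omega_mA)$. The division of the slowdown between the two couplings
thus depends on the definition of the filament. A displacement $\ell v\approx0.65$, comparable to the
core radius of 0.49, would turn 0.68 into 0.81. We do not claim that this explains the discrepancy,
because Steinbock's five filament definitions gave consistent results.

\section{Conclusions}

Expanding the curvature in powers of the velocity yields a filament law that holds both far from the
meander resonance and at the resonance itself. This law determines the correction to the
axis-switching period, Eq.~(\ref{eq:main}), in terms of response functions. It also shows that the
slowdown need not vanish for large rings: at the resonance, it is at least $\sqrt3$.

For the Barkley model, a local theory calibrated on circles and straight filaments predicts the
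period within about 6\%. No interaction across the ring is needed to obtain a slowdown of the observed
size. The damping and the amplitude ratio of the smallest rings remain unexplained. The next test is
to evaluate Eqs.~(\ref{eq:NB}) and (\ref{eq:M}) with existing numerical
methods,\cite{Biktasheva2009,Dierckx2012} which would replace our effective coefficients by exact ones
and supply the twist term. Simulations closer to the resonance, for example near $a=0.925$ and
$b=0.13$,\cite{Henry2004} could test the approach to Eq.~(\ref{eq:sqrt3}).

\section*{Data availability}
No new data were created. All measured values used in the comparison are taken from
Ref.~\onlinecite{Steinbock2026}.

\end{document}
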